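# Sharp Branch Counts of Vector Solitons in and beyond the Manakov Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many branches of traveling solitons a repulsive $N$-component condensate supports when the velocity and the bright particle numbers are prescribed. In the Manakov model with $m$ dark and $n=N-m$ bright components, there are at most $2(2m)^n$ nondegenerate branches and at most $2T_n(2m)$ branches in all, where $T_n$ is the Touchard polynomial. Both bounds are attained. The largest number of nondegenerate branches therefore grows as $N^{N(1-o(1))}$, compared with the $2^{N-1}$ branches reported so far. For one dark component and generic particle numbers, we prove that all $2T_{N-1}(2)$ branches survive every sufficiently small change of the coupling constants, at velocities bounded away from zero. Exact dispersion relations show that the number of positive mass branches among the known $2^{N-1}$ is not fixed at $2^{N-2}$. It lies between $1$ and $2^{N-2}$, and both extremes occur.

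## I. Introduction

A soliton in a Bose-Einstein condensate (BEC) moves like a particle whose inertial mass is set by its dispersion relation. In a repulsive mixture, a density dip in one component can bind atoms of another and form a dark-bright (DB) soliton [1,2]. Even in the integrable Manakov model, a DB soliton with given bright particle number and velocity has two branches, with opposite signs of the mass [3]. With more components, the bright atoms can occupy different levels of a common well, which gives nondegenerate solitons [4].

Recently, Wang, Duan, Qin and Zhao [5] found $2^{N-1}$ nondegenerate branches for one dark and $N-1$ bright components. They reported that half of these have positive mass and that they form $2^{N-2}$ disjoint dispersion loops. Their count refers to one explicit family of solutions, and they proposed several dark components and nonintegrable couplings for future study. This leaves two questions. How many branches can an $N$-component condensate have? Do the branches depend on integrability?

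The construction of vector solitons from reflectionless wells is classical [6,7], also on a background of several plane waves [8]. Bound states with more valleys than bright components are known as well [2,9]. Guo, Luo and Wei [10] classified the solitons of the attractive Manakov model on a zero background and found the kernel of their linearization. Away from integrability, multihump and multivalley states have been followed numerically [9,11], and two-component traveling DB solitons have been obtained variationally [12].

In this work, we find the sharp number of Manakov branches on a plane wave background with any number of dark components. For one dark component, we then prove that every branch persists in nonintegrable condensates near the Manakov point, for any $N$. We also correct the mass and loop statements of Ref. [5]. The explicit solutions and their link to reflectionless wells are tools here, and we do not claim them as new. All arguments are analytic.

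Section II counts the branches. Section III derives their dispersion relations and masses, and Section IV continues them to nonintegrable couplings. Section V discusses the scope of the results.

## II. Vector solitons with varied branches on general backgrounds

We consider $N=m+n$ coupled Gross-Pitaevskii equations with real symmetric couplings,

$$i\partial_t\Psi_\alpha=-\tfrac12\partial_x^2\Psi_\alpha+\sum_\beta g_{\alpha\beta}|\Psi_\beta|^2\Psi_\alpha .\tag{1}$$

The $m\ge1$ dark components, indexed by $a$, have flow velocities $k_a$ and background densities $\rho_a>0$, with $\sum_a\rho_a=1$. The $n\ge1$ bright components, indexed by $j$, have $\rho_j=0$ and particle numbers $N_j>0$. We take a velocity $v$ with all $d_a=k_a-v\neq0$, put $y=x-vt$, and write

$$\Psi_\alpha=q_\alpha(y)\exp\Big\{ivx-it\Big[\sum_\beta g_{\alpha\beta}\rho_\beta+\tfrac12(v^2+e_\alpha)\Big]\Big\}$$

with real $e_\alpha$. Then

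$$-q_\alpha''+U_\alpha q_\alpha=e_\alpha q_\alpha,\qquad U_\alpha=2\sum_\beta g_{\alpha\beta}\big(|q_\beta|^2-\rho_\beta\big).\tag{2}$$

A traveling soliton is a solution with $e_a=d_a^2$ and $\int|q_j|^2dy=N_j$ such that

$$|q_a|^2\to\rho_a,\qquad q_a'-id_aq_a\to0,\qquad q_j\to0\qquad(|y|\to\infty).\tag{3}$$

In this section and the next, all $g_{\alpha\beta}=1$. Every component then sees the same operator $H=-\partial_y^2+U$.

We use the following standard facts [6–8,13]. The rapidly decaying reflectionless wells are labeled one-to-one by finitely many distinct numbers $\kappa_l>0$ and constants $c_l>0$, through

$$U=-2(\ln\tau)'',\qquad \tau(y;c)=\sum_I\ \prod_{l\in I}c_le^{2\kappa_ly}\prod_{\substack{l,k\in I\\ l<k}}A_{lk},\qquad A_{lk}=\Big(\frac{\kappa_l-\kappa_k}{\kappa_l+\kappa_k}\Big)^2 .\tag{4}$$

Here $I$ runs over all subsets of the levels. The eigenvalues of $H$ are exactly the $-\kappa_l^2$. The scattering states, with $Hf=d^2f$, and the normalized bound states are

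$$f(y,d)=e^{idy}\,\frac{\tau\big(y;\{\tfrac{d+i\kappa_l}{d-i\kappa_l}c_l\}\big)}{\tau(y;c)},\qquad \psi_l=\sqrt{2\kappa_lc_l}\,f(y,-i\kappa_l).\tag{5}$$

For real $d\neq 0$ they satisfy

$$U=-4\sum_l\kappa_l\psi_l^2,\qquad |f(y,d)|^2=1-\sum_l\frac{2\kappa_l\psi_l^2}{d^2+\kappa_l^2}.\tag{6}$$

We define positions $y_l$ by $c_l=e^{-2\kappa_ly_l}\prod_{k\ne l}A_{lk}^{-1/2}$. Replacing each $I$ by its complement in Eq. (4) gives $U(-y;\{y_l\})=U(y;\{-y_l\})$. Hence $U$ is even exactly when all $y_l=0$.

Now place each bright component in a level $l(j)$, and set, up to constant phases,

$$q_a=\sqrt{\rho_a}\,f(y,d_a),\qquad q_j=\sqrt{N_j}\,\psi_{l(j)}.\tag{7}$$

The inverse width of component $j$ is $w_j=\kappa_{l(j)}$. Let $\mathcal N_l$ be the sum of the $N_j$ placed in level $l$. Equation (6) gives

$$2\Big(\sum_\alpha|q_\alpha|^2-1\Big)-U=2\sum_l\big[\mathcal N_l-\Phi(\kappa_l)\big]\psi_l^2,\qquad \Phi(w)=2w\Big(\sum_a\frac{\rho_a}{w^2+d_a^2}-1\Big).$$

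The $\psi_l^2$ decay at different rates and are linearly independent. Thus Eq. (7) is a soliton if and only if

$$\mathcal N_l=\Phi(\kappa_l)\quad\text{for every level } l .\tag{8}$$

For $m=1$ and one bright component in each level, this is the width relation of Ref. [5].

To obtain an upper bound on the number of branches, we must check that Eq. (7) exhausts the solitons. We use the resolvent equation of Gel'fand and Dikii [14]. For any traveling soliton, Eq. (2) shows that $\varrho=|q_\alpha|^2$ obeys $\varrho'''=4(U-e_\alpha)\varrho'+2U'\varrho$. Since $U'=2\sum_\alpha(|q_\alpha|^2)'$, the function

$$R(y,z)=1-\sum_\alpha\frac{|q_\alpha(y)|^2}{z+e_\alpha}$$

satisfies $R'''=4(U+z)R'+2U'R$.

For large $z>0$, the solutions of this equation are spanned by $\phi_+^2$, $\phi_+\phi_-$ and $\phi_-^2$, where $(H+z)\phi_\pm=0$ and $\phi_\pm$ decays at $\pm\infty$. Only the multiples of $\phi_+\phi_-$ are bounded. So $R$ is proportional to the diagonal $G(y,z)$ of the kernel of $(H+z)^{-1}$. Since $U\to0$, we have $G\to1/(2\sqrt z)$ at infinity, and therefore

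$$2\sqrt z\,G(y,z)=Q(y,z)\equiv\frac{R(y,z)}{1-\sum_a\rho_a/(z+d_a^2)}.\tag{9}$$

The function $Q$ is real and rational in $z$, and its poles lie in a finite set independent of $y$.

By the spectral theorem, $G=\int d\nu_y(e)/(e+z)$ with a positive measure $\nu_y$. Equation (9) therefore extends to nonreal $z$, where $Q$ can have no pole. For real $z_0$, the quantity $i\eta\,G(y,z_0+i\eta)$ tends to the finite real number $\nu_y(\{-z_0\})$ as $\eta\downarrow0$. This excludes multiple poles and a pole at $z_0=0$. It also excludes a pole at $z_0<0$, where the limit would be imaginary. The remaining poles come from the negative eigenvalues $-\kappa_l^2$ of $H$, which are thus finite in number, and

$$Q=1+\sum_l\frac{2\kappa_l\psi_l^2}{z-\kappa_l^2}.$$

The definition of $Q$ also gives $Q=1-U/(2z)+O(z^{-2})$. Hence $U=-4\sum_l\kappa_l\psi_l^2$, so $U$ decays exponentially and $\int U\,dy=-4\sum_l\kappa_l$. The trace formula [15] reads

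$$\int U\,dy=-4\sum_l\kappa_l-\frac1\pi\int_{-\infty}^{\infty}\ln\big(1-|b(k)|^2\big)\,dk,$$

where $b$ is the reflection coefficient. It forces $b=0$, so $U$ has the form (4). Each $q_j$ is then a bound state, and condition (3) selects $f(y,d_a)$ out of $f(y,\pm d_a)$. Every traveling soliton is therefore given by Eqs. (7) and (8).

Solitons with the same widths $w_j$ and the same set of levels differ only in their phases and positions $y_l$. We count them as one branch. A branch is nondegenerate if its $w_j$ are pairwise distinct.

A branch is specified by three choices.

1. A partition of the bright components into blocks, each block sharing one level.
2. A positive root of $\Phi(w)=\mathcal N$ for each block of population $\mathcal N$, with different roots for different blocks.
3. The presence or absence of one empty level.

For the third choice, note that $\Phi(w)/w$ is strictly decreasing and eventually negative. Whenever a soliton exists, $\Phi$ therefore has exactly one positive zero $\kappa_0$, and this is the only possible empty level.

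For $\mathcal N>0$, the polynomial $[\Phi(w)-\mathcal N]\prod_a(w^2+d_a^2)$ has degree $2m+1$. It is negative at $w=0$ and positive as $w\to-\infty$, so it has a negative root and at most $2m$ positive ones. Let $S(n,p)$ be the number of partitions of $n$ objects into $p$ blocks. The numbers of nondegenerate branches and of all branches then obey

$$\boxed{\,C_{\rm nd}\le2(2m)^n,\qquad C_{\rm all}\le2T_n(2m),\qquad T_n(X)=\sum_{p=1}^nS(n,p)X^p\,}\tag{10}$$

Call the $N_j$ *generic* if their subset sums are all different. Different blocks then never share a root. Both bounds become equalities if $\Phi(w)=\mathcal N$ has $2m$ positive roots for every $\mathcal N$ between $\min_jN_j$ and $\sum_jN_j$.

To arrange this, take a small $\delta>0$, put $\Lambda=1+\sum_jN_j$, and choose

$$d_a=\delta^{4a-3},\qquad \rho_a=\Lambda d_a\quad(a\ge2),\qquad \rho_1=1-\sum_{a\ge2}\rho_a .$$

At $w=d_a$ we have $\Phi\ge\rho_a/d_a-2d_a>\sum_jN_j$. At $w=\delta^2d_a$, the first dark component contributes at most $2\delta$ to $\Phi$ and each other one at most $2\Lambda\delta^2$, so $\Phi<\min_jN_j$. Also $\Phi(1)<0$. Along the sequence

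$$\delta^2d_m<d_m<\dots<\delta^2d_1<d_1<1,$$

the function $\Phi-\mathcal N$ thus changes sign $2m$ times. These strict inequalities survive small changes of the background.

*For every $m$, $n$, $v$ and generic $N_j$, both bounds in Eq. (10) are therefore attained on an open set of backgrounds.*

| $N$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| Nondegenerate branches in Ref. [5] | 4 | 8 | 16 | 32 |
| Nondegenerate branches, $m=1$ | 8 | 16 | 32 | 64 |
| Nondegenerate branches, best $m$ | 8 | 32 | 128 | 512 |
| All branches, $m=1$ | 12 | 44 | 188 | 908 |

Choosing $m\approx N/\ln N$ shows that $\max_m2(2m)^{N-m}=N^{N(1-o(1))}$.

If all $k_a$ are equal, $\Phi$ depends only on the total background density. Unequal densities alone therefore do not produce the extra splitting anticipated in Ref. [5]. It requires different values of $|d_a|$.

## III. Dispersion relations and inertial masses of the branches

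From now on $m=1$, the background is at rest, and $v>0$. Then

$$\Phi=2w\Big(\frac1{v^2+w^2}-1\Big),\qquad \Phi_w=\frac{2D}{(v^2+w^2)^2},\qquad \Phi_v=\frac{-4vw}{(v^2+w^2)^2},\tag{11}$$

where $D=v^2-w^2-(v^2+w^2)^2$. Solitons require $v<1$, and $\kappa_0=\sqrt{1-v^2}$.

The function $D$ is positive at $w=0$ and strictly decreasing for $w>0$. Hence $\Phi$ has a single maximum in $w$, which is nondegenerate and lies on the lemniscate $v+iw=\sqrt{\cos2\theta}\,e^{i\theta}$. A level of population $\mathcal N$ thus has a maximal velocity $v_c(\mathcal N)$, given by

$$\mathcal N=\frac{4\sin^3\theta}{\sqrt{\cos2\theta}},\qquad v_c=\cos\theta\sqrt{\cos2\theta},\qquad 0<\theta<\frac\pi4 .\tag{12}$$

The function $v_c$ decreases with $\mathcal N$, and $v_c(3)\approx0.2835$ agrees with Ref. [5]. Below $v_c$ there are two roots $w_+<w_-$, which for a single level give the two DB branches of Ref. [3]. They merge at $v_c$.

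*No traveling soliton exists above $v_c(\max_jN_j)$. Below it, distinct $N_j$ give exactly $2^N$ nondegenerate branches. For generic $N_j$ and $v<v_c(\sum_jN_j)$, there are exactly $2T_{N-1}(2)$ branches in all.* The branches of Ref. [5] are the nondegenerate ones without the empty level.

The excitation energy is

$$E=\frac12\int\Big[\sum_\alpha|\partial_x\Psi_\alpha|^2+\Big(\sum_\alpha|\Psi_\alpha|^2-1\Big)^2\Big]dx .$$

Write the dark component as $F(y)e^{-it}$. It obeys $-F''+2ivF'+UF=0$ and $\mathrm{Im}(\bar FF')=v(|F|^2-1)$. Equations (6) and (8) give $\int(|F|^2-1)=-\sum_l(\mathcal N_l+2\kappa_l)$. Integration by parts then yields

$$\int|F'|^2=-2v^2\sum_l(\mathcal N_l+2\kappa_l)-\int U|F|^2,\qquad \int|\partial_x\Psi_j|^2=(v^2-w_j^2)N_j-\int U|q_j|^2 .$$

Adding these terms, we get

$$2E=-\sum_l\big[(v^2+\kappa_l^2)\mathcal N_l+4v^2\kappa_l\big]-\int U-\frac14\int U^2 .$$

For a reflectionless well, $\int U=-4\sum_l\kappa_l$ and $\int U^2=\frac{16}3\sum_l\kappa_l^3$ [15]. Using Eq. (8), we find that the energy is a sum over levels,

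$$E=\sum_l\varepsilon(v,\kappa_l),\qquad \varepsilon(v,w)=w\Big(1-v^2+\frac{w^2}3\Big).\tag{13}$$

At fixed population, Eq. (11) gives $dw/dv=2vw/D$. The inertial mass $M^*=2\,dE/d(v^2)$ is therefore $\sum_lM(v,\kappa_l)$, with

$$M(v,w)=2w\Big(\frac{1-v^2+w^2}{D}-1\Big)=\frac{2w\big[(1-v^2+w^2)^2+4v^2w^2\big]}{D}.\tag{14}$$

The values $M_\pm=M(v,w_\pm)$ satisfy $M_+>0>M_-$, and they diverge at $v_c$.

The negative mass always dominates. To see this, write $\Phi(w)=\mathcal N$ as

$$w^3+\tfrac12\mathcal Nw^2-(1-v^2)w+\tfrac12\mathcal Nv^2=0,$$

with roots $w_+$, $w_-$ and $-\lambda<0$. The roots sum to $-\mathcal N/2$, and their cubes sum to $-\mathcal N^3/8-3\mathcal N/2$. The three values of $\varepsilon$ thus add up to $\mathcal Nv^2/2$ plus a constant, so the three values of $M$ add up to $\mathcal N$.

For the negative root, $\mathcal N=2\lambda[1-1/(v^2+\lambda^2)]$. This implies $v^2+\lambda^2>1$, and hence $D<0$. Equation (14) then gives $M(v,-\lambda)>2\lambda>\mathcal N$. Consequently,

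$$M_++M_-<0\qquad\text{for all }0<v<v_c(\mathcal N).\tag{15}$$

For distinct $N_j$, label the $2^{N-1}$ branches of Ref. [5] by signs $\sigma_j=\pm$, so that $M^*_\sigma=\sum_jM_{\sigma_j}(N_j)$. By Eq. (15), $M^*_\sigma+M^*_{-\sigma}<0$, so at most one branch in each such pair has positive mass. The branch with all $\sigma_j=+$ always has positive mass. *The number $C_+$ of positive mass branches among these $2^{N-1}$ therefore obeys*

$$1\le C_+\le2^{N-2}.\tag{16}$$

Both ends are attained. Near $v_c(\max_jN_j)$, the diverging mass of the heaviest level fixes the sign, and $C_+=2^{N-2}$. As $v\to0$, we have $w_+\sim\mathcal Nv^2/2$ and $w_-\to(\sqrt{\mathcal N^2+16}-\mathcal N)/4$, so

$$M_+\to\mathcal N,\qquad M_-\to-\sqrt{\mathcal N^2+16}.$$

If $\sum_jN_j\le4$, one negative term outweighs all the positive ones, and $C_+=1$ at small $v$.

This includes the example $(N_1,N_2)=(1,3)$ of Ref. [5]. Its four masses tend to $4$, $-4$, $3-\sqrt{17}$ and $-5-\sqrt{17}$, of which only one is positive. The equal split reported there holds near the maximal velocity, but not in general.

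The loops can also intersect. A loop consists of the two branches that differ only in the sign of the heaviest level. As $\mathcal N$ grows, $w_+$ increases and $w_-$ decreases. Since $\varepsilon$ increases with $w$, the gap $\Delta(\mathcal N)=\varepsilon(v,w_-)-\varepsilon(v,w_+)$ decreases strictly with $\mathcal N$.

For particle numbers $(1,2,3)$, the branches $(-,+,+)$ and $(+,-,-)$ belong to different loops. Their energies differ by $\Delta(1)-\Delta(2)-\Delta(3)$. This is positive at $v_c(3)$, where $\Delta(3)=0$. As $v\to0$, it tends to approximately $0.94-0.70-0.54<0$. The two loops therefore cross.

## IV. Varied branches of vector solitons in nonintegrable BECs

We now let the $g_{\alpha\beta}$ differ from $1$, keeping $m=1$ and generic $N_j$. The dark component carries the index $0$.

The current $\mathrm{Im}(\bar q_0q_0')=-v$ is constant and nonzero. Hence $q_0=re^{i\varphi}$ with $r>0$ and $\varphi'=-v/r^2$. The bright currents vanish, so each $q_j$ is a constant phase times a real function $u_j$. With $e_j=-w_j^2$, Eq. (2) becomes

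$$-r''+v^2(r^{-3}-r)+U_0r=0,\qquad -u_j''+(U_j+w_j^2)u_j=0,\qquad \int u_j^2\,dy=N_j .\tag{17}$$

Conversely, a solution with $r>0$ and with $r-1$ and $u_j$ in the Sobolev space $H^2(\mathbb R)$ gives a traveling soliton.

We call a soliton *symmetric* if all its densities are even. Up to phases, each Manakov branch contains exactly one symmetric soliton, the one with all $y_l=0$.

These solitons form arcs in the following way. Fix a partition, the presence or absence of the empty level, and a root $w_\pm$ for every block except the heaviest. Let the heaviest block have population $\mathcal N_*$, and choose one of its components $j_*$. With $w_*=w_{j_*}$ as the parameter, Eq. (8) gives

$$v(w_*)=\Big(\frac{2w_*}{\mathcal N_*+2w_*}-w_*^2\Big)^{1/2}.\tag{18}$$

This function vanishes at both ends of its interval of definition. By Eq. (11), its only critical point is the nondegenerate maximum $v_c(\mathcal N_*)$.

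The lighter blocks have larger maximal velocities, so their roots are simple and smooth along the whole arc. No two levels ever coincide, because their populations differ. Their order, and hence the parity of each $\psi_l$, is constant along the arc. There are $T_n(2)$ arcs, each containing two branches.

At fixed $w_*$, we regard Eq. (17) as a smooth equation for the following unknowns: $r-1$ and $u_j$ in $H^2$, with the parities they have on the arc, and the $n$ numbers $v$ and $w_j$ $(j\ne j_*)$. It takes values in the $L^2$ functions of the same parities, together with $n$ scalar constraints.

The linearization in $(r,u)$ differs by a compact operator from the invertible diagonal operator with entries $-\partial_y^2+4(1-v^2)$ and $-\partial_y^2+w_j^2$. The full linearization is therefore Fredholm of index zero. We show in three steps that its kernel is trivial at $g_{\alpha\beta}=1$. We write $W=4(r\,\delta r+\sum_ju_j\delta u_j)$ for the variation of the well.

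*First, we reduce each block to one component.* The linearized bright equation is

$$(H+w_j^2)\,\delta u_j+(W+2w_j\delta w_j)u_j=0 .$$

Projection on $\psi_l$, with $l=l(j)$, gives $2\kappa_l\delta w_j=-\int W\psi_l^2$. Thus $\delta w_j$ takes a common value $\delta\kappa_l$ within a block.

The functions $\delta u_j/\sqrt{N_j}$ in a block then differ by multiples of $\psi_l$. The constraints $\int u_j\delta u_j=0$ make them equal. A kernel element is therefore a variation of the reduced system with one bright amplitude for each of the $p$ occupied levels. Its unperturbed solution is

$$Z=\big(r,\sqrt{\mathcal N_1}\,\psi_1,\dots,\sqrt{\mathcal N_p}\,\psi_p\big).$$

*Second, we treat the reduced differential equations at fixed $v$ and $\kappa_l$, without the constraints.* Denote their linearization by $\mathcal L\zeta=0$. The coefficients converge exponentially as $y\to-\infty$, and the limiting exponents are $\pm2\kappa_0,\pm\kappa_1,\dots,\pm\kappa_p$. The solutions that decay at $-\infty$ thus form a space of dimension $p+1$.

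We obtain a basis by varying the constants in Eq. (4), as in the zero background problem [10]. Here the empty level supplies one more basis element, even when it is absent. Indeed, Eqs. (4) and (5) define a solution $Z$ of the same reduced equations for all $c_1,\dots,c_p>0$ and $c_0\ge0$. The value $c_0=0$ removes the empty level, and $Z$ is smooth in $c_0$ up to this value.

The derivatives $\partial Z/\partial c_l$, $l=0,\dots,p$, solve $\mathcal L\zeta=0$ and decay at $-\infty$. Their variations of the well are

$$W_l=-2\big(\partial_{c_l}\tau/\tau\big)''\sim-8\kappa_l^2e^{2\kappa_ly}\qquad(y\to-\infty).$$

The $W_l$ are linearly independent, so these derivatives are a basis.

If $c_l>0$, the corresponding mode is a shift of $y_l$. At the symmetric soliton, the reflection rule following Eq. (6) shows that $W_l$ is odd and decays at both ends. If $c_0=0$, Eq. (4) gives instead

$$W_0\sim-8\kappa_0^2\Big(\prod_{l=1}^pA_{0l}\Big)e^{2\kappa_0y}\qquad(y\to+\infty).$$

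This is unbounded, so the mode cannot occur in an $H^2$ solution.

Every $H^2$ solution of $\mathcal L\zeta=0$ thus has odd $W$. With our parities $W$ is also even, so it vanishes. Independence of the $W_l$ then gives $\zeta=0$.

*Third, we restore the parameters and the constraints.* The symmetric solutions with amplitudes $\sqrt{\Phi(\kappa_l)}\,\psi_l$ form a smooth family in $(v,\kappa_1,\dots,\kappa_p)$. Subtract from the kernel element the derivative of this family in the direction $(\delta v,\delta\kappa_l)$. The remainder lies in $H^2$, has our parities and solves $\mathcal L\zeta=0$, so it is zero. The constraints now read

$$\Phi_w(\kappa_l)\,\delta\kappa_l+\Phi_v(\kappa_l)\,\delta v=0,\qquad l=1,\dots,p .$$

For the heaviest block, $\delta\kappa_l=0$ and $\Phi_v\ne0$, so $\delta v=0$. For the other blocks $\Phi_w\neq0$, so $\delta\kappa_l=0$. The kernel is therefore trivial at every point of the arc, including the point of maximal velocity.

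Now fix $0<v_0<v_1<v_c(\sum_jN_j)$, and apply the implicit function theorem on the compact part of each arc where $v\ge v_0/2$. For small $\epsilon=\max|g_{\alpha\beta}-1|$, it gives a locally unique solution of Eq. (17) that is smooth in $(w_*,g)$.

The velocity $v(w_*;g)$ is $C^2$-close to Eq. (18). It therefore keeps a single nondegenerate maximum, and it takes every smaller value down to $v_0$ exactly twice. On $[v_0,v_1]$, different symmetric Manakov solitons stay a positive distance apart, so their continuations remain distinct. Pairwise distinct widths also remain distinct. We have proved the following result.

*For any $N\ge2$, generic $N_j$ and $0<v_0<v_1<v_c(\sum_jN_j)$, there is $\epsilon_0>0$ such that every condensate (1) with $\epsilon<\epsilon_0$ has $T_{N-1}(2)$ smooth arcs of symmetric solitons with particle numbers $N_j$. Each arc consists of two branches that extend from $v_0$ and merge at a maximal velocity $v_c(\mathcal N_*)+O(\epsilon)$. At every $v\in[v_0,v_1]$ they give $2T_{N-1}(2)$ distinct solitons, and at least $2^N$ of these are nondegenerate.*

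The count is exact among uniformly localized symmetric solitons. *For each $v\in[v_0,v_1]$ and $K>0$, and for sufficiently small $\epsilon$, every symmetric soliton satisfying*

$$|r^2-1|+\sum_ju_j^2\le Ke^{-|y|/K}\tag{19}$$

*is, up to constant phases, one of those just constructed.*

To prove this, take a sequence of such solitons with $\epsilon\to0$. Their wells decay exponentially and uniformly, so $-\sup|U_j|\le e_j<0$. Equation (2) then bounds the profiles in $C^3$, and a subsequence converges locally in $C^2$.

The bound (19) preserves the particle numbers and the limiting densities. The remaining condition in Eq. (3) is preserved because $(\partial_y-iv)(q_0'+ivq_0)=U_0q_0$, which gives

$$|q_0'+ivq_0|\le\int_{|y|}^\infty|U_0q_0|\,dy'.$$

By Section II, the limit is one of the symmetric Manakov solitons, and its $r$ is bounded away from zero. Dominated convergence and Eq. (17) then give convergence in $H^2$.

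Each $u_j$ is an eigenfunction of an even well and has a definite parity, which eventually agrees with that of the limit. Local uniqueness now places the subsequence on the continued arcs. No sequence of additional solitons can therefore exist.

## V. Conclusion and discussion

The $2^{N-1}$ branches of Ref. [5] belong to a much larger set. With $m$ dark and $n$ bright components, the sharp bounds are $2(2m)^n$ nondegenerate branches and $2T_n(2m)$ branches in all. For one dark component and generic particle numbers, all $2T_{N-1}(2)$ branches persist on an open set of coupling constants, so their existence does not rely on integrability. The Manakov energy is a sum over levels, which gives the sharp range (16) for the number of positive mass branches.

Counterflowing backgrounds can be modulationally unstable [16], but the large counts do not require counterflow. Give component $\alpha$ the atomic mass $\mu_\alpha$, and set $\Psi_\alpha=\sqrt{\mu_\alpha}\,q_\alpha(y)e^{i\mu_\alpha vx-i\omega_\alpha t}$. One recovers Eq. (2) with $g_{\alpha\beta}$ replaced by $\mu_\alpha\mu_\beta g_{\alpha\beta}$, and with densities and particle numbers divided by the masses. A background at rest has $d_a=-\mu_av$.

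For $g_{\alpha\beta}=1/(\mu_\alpha\mu_\beta)$ and $v\neq0$, the bounds (10) are thus attained on a background at rest, although our example then needs extreme mass ratios. This background has real Bogoliubov frequencies, because $g$ is positive semidefinite.

Our results concern existence, multiplicity and dispersion, and we make no claim about the stability of the solitons. The continuation in Section IV is perturbative, and $\epsilon_0$ is not shown to be uniform as $v_0\to0$, where $w_+$ vanishes. Nonintegrable condensates may also have asymmetric or widely separated solitons outside the class (19). How the continued arcs connect through zero velocity, and whether a constant force can drive a soliton around them, remain open.
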